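# Constellations: a solvable recursion for slices and hull perimeter statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a direct recursion for the slice generating functions of planar $p$-constellations with bounded face degrees. Its solution gives a determinantal formula for the two-point function refined by the hull perimeter and volume. We then determine the joint limit law of hull perimeters and volumes at several distances in infinitely large constellations. The laws found by Guitter for Eulerian triangulations hold for every $p$ and all non-negative weights with bounded degrees. With a natural definition of the perimeter, its scaling factor is $2/p$, whatever the weights.

## 1. Introduction

Large random planar maps are expected to have the same geometry whatever their face degrees. Exact computations, however, are often confined to triangles and quadrangles. A natural class in which to go further is that of *$p$-constellations* [BMS], the face-bicolored maps whose black faces have degree $p$ and whose white faces have degrees divisible by $p$. It contains all bipartite maps ($p=2$) and all Eulerian $p$-angulations.

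The distance-dependent two-point function of constellations is known. Its expression by *discrete solitons* was predicted in [BDG03]. It was derived for $p=2$ in [BG12], for Eulerian triangulations in [AB12], and in general by Bergère, Eynard, Guitter and Oukassi [BEGO].

Less is known about the *hull*, the ball of radius $d$ around a vertex with all its holes filled except the one containing a second marked point. Perimeters and volumes of hulls were studied for triangulations and quadrangulations in [Kr, CLGa, Men, G16a], and in the continuum in [CLGb]. Guitter [G16b] treated Eulerian triangulations through a direct recursion for slices. He then obtained the joint law of the perimeter and volume at one distance for these three families [G16c]. He asked in [G16b] whether the method reaches other families, and which recursion produces the multi-soliton formulas. Carrance [Car] later built a layer decomposition of Eulerian triangulations, and noted that none was available for bipartite maps. We know of no hull perimeter law, for the graph distance or its oriented version, that allows general face degrees.

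This paper answers Guitter's two questions for constellations with bounded face degrees. We obtain:

- a direct recursion, which the soliton formula conjugates to a linear map for generic weights, and an exact generating function for hull perimeters and volumes (Results 1 and 2);
- for all weights, the limit law of the perimeter when the distance $k$ between the marked points satisfies $d/k\to u\in[0,1)$, with scaling factor $c=2/p$ (Result 3);
- for all weights, the joint limit law of perimeters and volumes at any finite number of distances (Result 4), which goes beyond [G16b, G16c] even for Eulerian triangulations.

Several ingredients are borrowed. We code maps by the mobiles of [BDG04]. Stopping a branching process at a barrier is classical [Nev], and its continuum version, the exit measure, describes hull perimeters in [CLGb]. Section 4 adapts the Baker–Akhiezer functions of [BEGO], keeping the soliton parameters free. Using such a parameter to carry a perimeter weight is Guitter's idea [G16a, G16b].

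Section 2 recalls the coding and the classical equation for slices. Section 3 derives the recursion and Section 4 solves it. Section 5 defines the hull (Section 5.1), computes its generating function (Section 5.2), takes the limit of large maps (Section 5.3) and derives the limit laws (Section 5.4). Section 6 lists what remains open. Two appendices prove the estimates on the two-point function that we use.

## 2. Constellations, two-point function and slices

### 2.1. Constellations: basic facts

Fix $p\ge2$. A white face of degree $pj$ receives a weight $g_j\ge0$ for $1\le j\le M$, with $g_M>0$. If $p=2$ we take $g_1=0$. We set
$$m_j=(p-1)j,\qquad N=m_M-1\ge1 .$$

Edges are oriented with their black face on the left. Given an origin $v_0$, the *distance* of a vertex is the length of a shortest oriented path from $v_0$ to it. Along an edge, the distance either increases by $1$ (a *short* edge) or decreases by $p-1$ (a *long* edge) [BDG04, AB12]. A black face therefore has exactly one long edge. A white face of degree $pj$ has $j$ long edges and $m_j$ short ones.

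The *size* $n$ is the number of vertices other than $v_0$, and each of them receives a weight $t$. For Eulerian triangulations ($p=3$, $M=N=1$), fixing $n$ amounts to fixing the number of faces.

### 2.2. Two-point function and mobiles

For $k\ge2$, the two-point function $G_k(t)$ enumerates pointed constellations with a marked short edge whose endpoint $v_1$ is at distance $k$.

Let $\Gamma_j$ be the set of integer sequences $(\gamma_1=0,\gamma_2,\dots,\gamma_{m_j})$ whose cyclic increments lie in $-1+(p-1)\mathbb Z_{\ge0}$. Such a sequence lists the relative heights of the falls in a closed path that starts with a fall and has $m_j$ falls $-1$ and $j$ rises $p-1$. Thus $|\Gamma_j|=\binom{pj-1}{j}$ and $|\gamma_i|\le N$.

A *mobile* is a plane tree in which integer-labeled *vertices* alternate with unlabeled *nodes*, rooted at a corner of a vertex. Each node has degree $m_j$ for some $j$, and weight $g_j$. The labels around it, read from a neighbor labeled $k$, are $k+\gamma_1,\dots,k+\gamma_{m_j}$ with $\gamma\in\Gamma_j$. Vertices have weight $t$, and a single vertex counts as a mobile.

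We use the following theorem of [BDG04, Sections 3 and 4]. Place a node in each white face, join it to the endpoint of each short edge of that face, and label the vertices by their distance. *The new edges form a tree spanning the nodes and all vertices but $v_0$. This is a weight-preserving bijection between the maps counted by $G_k$ and the mobiles with root label $k$ and minimal label $1$.*

Let $R_k(t)$ count mobiles with root label $k$ and positive labels, so that $R_k=0$ for $k\le0$. This is also the slice generating function of [AB12, G16b]. Shifting labels gives $G_k=R_k-R_{k-1}$.

### 2.3. The classical relation

Removing the first node at the root shows that $\rho_k=R_k$ solves, for $k\ge1$,
$$\rho_k=t+\Phi_k(\rho),\qquad \Phi_k(\rho)=\sum_j g_j\sum_{\gamma\in\Gamma_j}\prod_{i=1}^{m_j}\rho_{k+\gamma_i}. \tag{1}$$
The increasing limit $R=\lim R_k$ satisfies
$$t=R-\sum_j g_j|\Gamma_j|R^{m_j}. \tag{2}$$
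The right-hand side reaches its maximum $t_\star$ on $(0,\infty)$ at a point $R_\star$. The numbers $\pi_j=m_jg_j|\Gamma_j|R_\star^{m_j-1}$ then sum to $1$. We put
$$\sigma=\sum_j\pi_j(m_j-1),\qquad c=\frac2p,\qquad c'=\frac{18\,t_\star}{p^2\sigma R_\star}. \tag{3}$$

## 3. A direct recursion relation

### 3.1. The decomposition

Take a mobile with root label $k>d$. An *exit at level $d$* is a vertex with label at most $d$ whose ancestor vertices all have labels larger than $d$. Its label is $d-i$ with $0\le i<N$. Cutting at the exits leaves an *outer tree*, in which the exits are leaves, and one mobile hanging from each exit.

After subtracting $d$ from all labels, the set of outer trees depends only on $\ell=k-d$. Let $\mathbf Z=(Z_0,\dots,Z_{N-1})$ record the number of exits of each label, and let $Z=\sum Z_i$. Give a weight $b_i$ to exits labeled $d-i$ and a weight $t$ to the other vertices. Outer trees are then counted by a series with non-negative coefficients,
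$$\mathcal K_\ell(b;t)=\sum_{\mathbf Z}K_{\ell,\mathbf Z}(t)\,b^{\mathbf Z}.$$

### 3.2. The kernel

Write $\mathbf R_s=(R_s,\dots,R_{s-N+1})$. The decomposition gives
$$R_{\ell+s}=\mathcal K_\ell(\mathbf R_s;t)\qquad(\ell\ge1,\ s\ge0). \tag{4}$$
With the kernel $\mathcal K=\mathcal K_1$, we obtain the direct recursion
$$R_k=\mathcal K(R_{k-1},\dots,R_{k-N}). \tag{5}$$

Removing the first node at the root shows that $\rho_\ell=\mathcal K_\ell(b;t)$ solves (1) for $\ell\ge1$, with boundary values $\rho_{-i}=b_i$.

This property characterizes $\mathcal K_\ell$. Fix $r_0<R_\star$, and suppose that $R(t)\le r_0$ and $|b_i|\le r_0$. Then $|\mathcal K_\ell(b;t)|\le r_0$, by comparison with mobiles whose labels are unconstrained. On sequences bounded by $r_0$, the map $\Phi$ is a contraction for the supremum norm, because $\sum\pi_j=1$. Hence:

**(k)** $\mathcal K_\ell(b;t)$ is the only solution of (1) on $\ell\ge1$ that has boundary values $b$ and is bounded by $r_0$.

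## 4. Solution of the recursion

In this section and in Result 2, we assume that the polynomial $\sum_jg_j\xi^{m_j-1}-1$ has $N$ distinct roots $\xi_a$. This holds when only $g_M$ is non-zero, and therefore for a dense set of weights. We take $t>0$ small.

### 4.1. The soliton family

Let $S(x)=x+\dots+x^{p-1}$ and
$$\chi(x)=\sum_jg_jR^{m_j-1}\sum_{e,e'\ge1}\binom{pj}{j+1-e-e'}S(x)^eS(1/x)^{e'}. \tag{6}$$
This Laurent polynomial has degree $N$ and is invariant under $x\to1/x$. As $R\to0$, $\chi(R/\xi)$ tends to $\sum_jg_j\xi^{m_j-1}$. The roots of $\chi=1$ are therefore $N$ distinct numbers $x_a\sim R/\xi_a$ and their inverses. For $\lambda\in\mathbb C^N$ define
$$u_k(\lambda)=\det_{\substack{1\le a\le N\\0\le e<N}}\left(\frac{1-\lambda_ax_a^{k+pe}}{S(x_a)^{e}}\right),\qquad \rho_k(\lambda)=R\,\frac{u_k\,u_{k+p+1}}{u_{k+1}\,u_{k+p}}. \tag{7}$$

As $t\to0$, $R^{N(N-1)/2}u_k$ tends to the Vandermonde determinant of the $\xi_a$, uniformly for $k\ge1$ and $|\lambda_a|\le2$. In this range we thus have $u_k\ne0$ and $0<|\rho_k|\le r_0$. We now show that (7) solves (1).

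### 4.2. Two Laurent polynomials

Set $w=z^p$, $X(z)=(w+R)/z$ and $W(X)=\sum_jg_jX^{pj-1}$. Then $XW(X)$ is a Laurent polynomial in $w$. Keeping its non-positive powers and adding $w+t$ gives
$$P(w)=w+t+\sum_jg_jR^{m_j}\sum_{e=0}^j\binom{pj}{j-e}\Big(\frac Rw\Big)^e .$$
Since $\sum_{e}(-1)^e\binom{pj}{j-e}=\binom{pj-1}{j}$, equation (2) says that $P(-R)=0$. So $Y(z)=P(w)/X(z)$ is a Laurent polynomial. Its top term is $z$, its exponents are at least $1-pM$ and congruent to $1$ modulo $p$, and
$$Y-W(X)=\frac tR\,z+O(z^{p+1})\qquad(z\to0). \tag{8}$$

Choose $\bar z_a$ with $\bar z_a^{\,p}=R/S(x_a)$ and put $z_a=x_a\bar z_a$, so that $z_a^p=R/S(1/x_a)$. The identity $S(x)+x^p=x(1+S(x))$ gives $X(z_a)=X(\bar z_a)$. Factoring the differences $S(x_a)^e-S(1/x_a)^e$ gives
$$P(\bar z_a^{\,p})-P(z_a^p)=(\bar z_a^{\,p}-z_a^p)(1-\chi(x_a))=0 ,$$
so $Y(z_a)=Y(\bar z_a)$ too.

Let $E$ be the space of Laurent polynomials $\psi$ with $\psi(\bar z_a)=\lambda_a\psi(z_a)$ for all $a$. We have just shown that $E$ is stable under multiplication by $X$ and by $Y$.

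### 4.3. Verification of the equation

On the span of $z^k,z^{k+p},\dots,z^{k+p(N-1)}$, the determinant of the conditions defining $E$ is a non-zero multiple of $u_k$. For $k\ge1$, this span therefore meets $E$ only in $0$, and $E$ contains a unique element
$$\psi_k=z^k(w^N+\dots+c_k).$$
Cramer's rule gives $c_k=(-1)^N\big(\prod_a\bar z_a^{\,p}\big)\,u_{k+p}/u_k\neq0$. In particular $\rho_k=Rc_{k+1}/c_k$.

The element $X\psi_{k+1}-\psi_{k+p}$ of $E$ is $z^k$ times a polynomial in $w$ of degree at most $N$. It is thus a multiple of $\psi_k$, and comparing lowest terms gives
$$X\psi_{k+1}=\psi_{k+p}+\rho_k\psi_k\qquad(k\ge1). \tag{9}$$

Let $k\ge pM$. We compute the coefficient of $\psi_{k+1}$ in three expansions.

- Iterating (9) expands $W(X)\psi_k$ as a sum over paths of rises and falls. The coefficient of $\psi_{k+1}$ is $\Phi_k(\rho)/\rho_k$.
- In $Y\psi_k$, cancel the lowest terms one at a time using the $\psi_i$ with $i\le k+1$ and $i\equiv k+1 \bmod p$. The remainder is in $E$ and in the span of $z^{k+1+p},\dots,z^{k+1+pN}$, so it vanishes. Comparing top terms, the coefficient of $\psi_{k+1}$ is $1$.
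- By (8), $(Y-W(X))\psi_k$ has lowest term $(t/R)c_kz^{k+1}$. Since $\psi_i$ has lowest exponent $i$, the coefficient of $\psi_{k+1}$ is $tc_k/(Rc_{k+1})=t/\rho_k$.

Hence $1-\Phi_k/\rho_k=t/\rho_k$, which is (1). This is an identity between rational functions of $\lambda$, and $\rho_k$ depends on $k$ and $\lambda$ only through the products $\lambda_ax_a^k$. So it holds for all $k>N$.

When every $\lambda_a$ equals $1$, the space $E$ also contains $\psi_{-i}=X^i$ for $i\ge0$, with lowest exponent $-i$. The difference $X\psi_1-\psi_p$ is then a constant, since $u_p\ne0$, and $X\psi_{-i}=\psi_{-i-1}$. A path that reaches the index $0$ never returns, which amounts to setting $\rho_i=0$ for $i\le0$.

The three computations now apply to every $k\ge1$. Indeed, the second uses $\psi_{-i}$ only for $i\le pM-2$, and these have degree at most $pN$, so they do not affect the top term. Applying (k), we have proved the following.

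**Result 1.** *For small $t$, $|\lambda_a|\le2$, $s\ge N$ and $\ell\ge1$,*
$$\mathcal K_\ell\big(\rho_s(\lambda),\dots,\rho_{s-N+1}(\lambda);t\big)=\rho_{s+\ell}(\lambda). \tag{10}$$
*Moreover $R_k=\rho_k(1,\dots,1)$ for all $k\ge1$.*

The last statement is the known two-point function [BDG03, BEGO]. Equation (10) says that, in the variables $\Lambda_a=\lambda_ax_a^k$, the recursion (5) becomes $\Lambda_a\mapsto x_a\Lambda_a$. For $N=1$ this is the geometric recursion underlying [G16b].

## 5. Hull perimeter statistics

### 5.1. Definition of the hull perimeter

Consider a map counted by $G_k$, and let $1\le d<k$. Let $B_d$ be the union of all shortest oriented paths of length at most $d$ from $v_0$. It is the connected map formed by the vertices at distance at most $d$ and the short edges between them. For a bipartite map it is the usual ball.

The vertex $v_1$ lies inside a face of $B_d$, and the *hull* is the complement of this face. The *hull perimeter* $\mathcal L(d)$ is the degree of the face. The *hull volume* $\mathcal V(d)$ is the number of vertices of the hull other than $v_0$.

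Suppose $B_d$ has $V_d$ vertices and $E_d$ edges. Delete from the mobile all vertices with label at most $d$. This removes $V_d-1$ vertices and $E_d$ edges, so it leaves a forest with $E_d-V_d+2$ components. By Euler's formula, this is the number of faces of $B_d$.

The forest does not meet $B_d$. Every face of $B_d$ contains a node, because a black face is never separated from the white face across its long edge. So each face of $B_d$ contains exactly one component. The component in the face of $v_1$ is the outer tree without its exits.

Along the contour of that face, the distance goes up as often as it goes down. Half of the edge sides on the contour therefore belong to white faces. These correspond to the mobile edges from the outer tree to its exits. Hence
$$\mathcal L(d)=2Z,\qquad \mathcal V(d)=\text{total number of vertices in the hanging mobiles}. \tag{11}$$

### 5.2. Generating functions with a weight for the hull

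Let $H_k(\alpha,\beta,d)$ be $G_k$ with the extra weight $\alpha^{\mathcal L(d)}\beta^{\mathcal V(d)}$. The hanging mobiles must have positive labels, and one of them must contain the label $1$. By (11),
$$H_k(\alpha,\beta,d)=\mathcal K_{k-d}\big(\alpha^2\mathbf R_d(\beta t);t\big)-\mathcal K_{k-d}\big(\alpha^2\mathbf R_{d-1}(\beta t);t\big). \tag{12}$$

To apply (10), we check that $\lambda\mapsto(\rho_s,\dots,\rho_{s-N+1})$ is locally invertible at $(1,\dots,1)$ for $s\ge N$. Suppose a tangent vector $\dot\lambda$ is in the kernel of its differential. By (10), it is then in the kernel of $d\rho_k$ for every $k>s$. For large $k$,
$$\frac{\rho_k}{R}=1-\sum_aC_a\lambda_ax_a^k+O\big(\max_a|x_a|^{2k}\big),\qquad C_a=(1-x_a)(1-x_a^p)\prod_{a'\ne a}\frac{z_a^p-\bar z_{a'}^{\,p}}{\bar z_a^{\,p}-\bar z_{a'}^{\,p}},$$
uniformly for $|\lambda_a|\le2$. For small $t$, the $x_a$ are distinct, $C_a\ne0$, and $\max|x_a|^2<\min|x_a|$. This forces $\dot\lambda=0$.

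**Result 2.** *Let $N<d<k$, let $t$ be small, and let $(\alpha,\beta)$ be close to $(1,1)$. Then*
$$H_k(\alpha,\beta,d)=\rho_k(\lambda^{(d)})-\rho_{k-1}(\lambda^{(d-1)}), \tag{13}$$
*where $\lambda^{(s)}$ is the unique solution near $(1,\dots,1)$ of the algebraic system*
$$\rho_{s-i}(\lambda^{(s)})=\alpha^2R_{s-i}(\beta t),\qquad0\le i<N. \tag{14}$$

For Eulerian quadrangulations, for instance, $N=2$ and the $x_a$ solve $g_1R^2(x+1+1/x)^2=1$.

### 5.3. The limit of large maps

From now on the weights are arbitrary. Write $A\preceq B$ for coefficientwise inequality, and let $q=\gcd\{m_j-1:g_j>0\}$. Each series below is supported on one residue class modulo $q$. Along that class we set
$$\langle A\rangle=\lim_{n\to\infty}n^{5/2}\,t_\star^n\,[t^n]A .$$
Splitting a convolution at $n/2$ gives the product rule $\langle AB\rangle=\langle A\rangle B(t_\star)+A(t_\star)\langle B\rangle$. If the normalized coefficients are only non-negative and bounded, the same argument gives "$\le$" for upper limits and "$\ge$" for lower limits.

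For $a\ge0$ and $y>0$, let
$$t_a=t_\star e^{-a^4/(c'd^4)},\qquad \mathcal F(y,a)=\frac{a^2}3+\frac{a^2}{\sinh^2(ay)},\qquad\mathcal F(y,0)=\frac1{y^2},$$
and write $\mathcal F'=\partial_y\mathcal F$. The appendices prove three properties.

**(a1)** The limit $h_k=\langle R_k\rangle$ exists and is positive for $k\ge1$.

**(a2)** If $d\to\infty$ and $s/d\to y>0$, then
$$1-\frac{R_s(t_a)}{R_\star}\sim \frac{p\,\mathcal F(y,a)}{d^2},\qquad \frac{G_s(t_a)}{R_\star}\sim-\frac{p\,\mathcal F'(y,a)}{d^3}.$$

**(a3)** $\langle G_k\rangle\sim4h_k/k$. In particular $h_s/h_k\to y^4$ when $s/k\to y>0$.

We first transfer (a1) to outer trees. Suppose that $0\preceq b(t)\preceq\mathbf R_s$ and that the $\langle b_i\rangle$ exist. Put $\rho_\ell=\mathcal K_\ell(b(t);t)$, so that $R_\ell\preceq\rho_\ell\preceq R_{\ell+s}$.

Let $\overline h_\ell$ and $\underline h_\ell$ be the upper and lower limits in the definition of $\langle\rho_\ell\rangle$. They agree for $\ell\le0$, and lie in $[h_\ell,h_{\ell+s}]$ for $\ell\ge1$. By (1) and the product rule, for $\ell\ge1$,
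$$\overline h_\ell\le\sum_iJ_{\ell i}\overline h_i,\qquad\underline h_\ell\ge\sum_iJ_{\ell i}\underline h_i,\qquad J_{\ell i}=\frac{\partial\Phi_\ell}{\partial\rho_i}\Big|_{t=t_\star}\ge0 .$$
By (a3), $\overline h_\ell/\underline h_\ell\to1$. If the supremum of this ratio exceeded $1$, it would be attained at a largest index $\ell$. Since $J_{\ell,\ell+1}>0$, the two inequalities would be contradictory there. So $\langle\rho_\ell\rangle$ exists. The same argument shows that it is the only solution of this linear system, with these boundary values, that lies in $[h_\ell,h_{\ell+s}]$.

We use this twice. Taking $b_i=\alpha_it$ with $\alpha_i\in[0,1]$, the continuity theorem for generating functions shows that each $\langle K_{\ell,\mathbf Z}\rangle$ exists. Taking $b=\alpha\mathbf R_s$ with $0<\alpha<1$ gives
$$\langle\rho_\ell\rangle=\sum_{\mathbf Z}\alpha^Z\langle K_{\ell,\mathbf Z}\mathbf R_s^{\mathbf Z}\rangle ,$$
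because the factor $\alpha^Z$ controls the tail uniformly in $n$. As $\alpha\uparrow1$, this increases to a solution of the linear system for $\alpha=1$, which must be $h_{\ell+s}$.

Put $I_{s,\mathbf Z}=\mathbf R_s^{\mathbf Z}-\mathbf R_{s-1}^{\mathbf Z}$. Subtracting the identities for $s$ and $s-1$, here and in (4), gives
$$G_{\ell+s}=\sum_{\mathbf Z}K_{\ell,\mathbf Z}\,I_{s,\mathbf Z}, \tag{15}$$
$$\langle G_{\ell+s}\rangle=\sum_{\mathbf Z}\langle K_{\ell,\mathbf Z}\rangle\,I_{s,\mathbf Z}(t_\star)+\sum_{\mathbf Z}K_{\ell,\mathbf Z}(t_\star)\,\langle I_{s,\mathbf Z}\rangle. \tag{16}$$

Now draw a map of size $n\equiv1\bmod q$ counted by $G_k$, with probability proportional to its weight. Take $k$ large enough that $\langle G_k\rangle>0$. Equation (16) with $s=d$ and $\ell=k-d$, divided by $\langle G_k\rangle$, shows that the law of $\mathbf Z$ converges as $n\to\infty$ with no loss of mass.

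Summing the limiting probabilities of all finite families of hanging mobiles gives exactly the first sum. So the first sum corresponds to $\mathcal V(d)<\infty$ and the second to $\mathcal V(d)=\infty$. These are the "out" and "in" regimes of [G16c]. We write $E_k$ for expectation in this limit.

### 5.4. Statistics of hulls at large distances

Let $d\to\infty$ with $d/k\to u\in[0,1)$, and keep $\ell=k-d$. The key observation is that the outer weights in (15) and (16) do not depend on $s$. Varying $s$ therefore reveals their Laplace transforms.

Put $\zeta=pZ/d^2=\mathcal L(d)/(cd^2)$. Say that a pair of $d$-dependent vectors $(b,b')$ has *shape* $(f,\eta)$, with $f,\eta>0$, if for every $i$
$$1-b_i/R_\star\sim pf/d^2,\qquad(b_i-b_i')/R_\star\sim p\eta/d^3 .$$
Writing $b^{\mathbf Z}-b'^{\,\mathbf Z}$ as a telescopic sum of $Z$ terms gives
$$R_\star^{-Z}\big(b^{\mathbf Z}-b'^{\,\mathbf Z}\big)=\frac{\eta+o(1)}d\,\zeta\,e^{-(f+o(1))\zeta}. \tag{17}$$
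Here and below, $o(1)$ is uniform in $\mathbf Z$.

By (a2), if $s/d\to y$ then $(\mathbf R_s(t_a),\mathbf R_{s-1}(t_a))$ has shape $(\mathcal F(y,a),-\mathcal F'(y,a))$. Each term of the telescopic sum for $I_{s,\mathbf Z}$ has one factor $G$ and $Z-1$ factors $R$. The product rule, (a2) and (a3) thus give
$$R_\star^{-Z}\langle I_{s,\mathbf Z}\rangle=(1+o(1))\,\frac{d\,h_d}{pR_\star}\,(4y^3\zeta+2y\zeta^2)\,e^{-(y^{-2}+o(1))\zeta}. \tag{18}$$

The errors in the exponents are harmless, for the following reason.

**(s)** Let $\nu_d$ be positive measures, $f$ a strictly decreasing function and $\phi$ a continuous one. Suppose that for each $y>0$ we have $\int e^{-(f(y)+o(1))\zeta}d\nu_d\to\phi(y)$ for one choice of the error term. Then the same holds for every choice.

Indeed, for large $d$ the new integral lies between the given ones at $y-\varepsilon$ and $y+\varepsilon$.

#### ▷ One distance

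Set
$$D=1-u+uy,\qquad\phi(y)=\frac{y^3}{D^3},\qquad\Theta(y)=D^3-\frac{u^6}4\,\frac{d}{dy}\Big(\frac{y^7}{D^3}\Big). \tag{19}$$
If $s/d\to y$, then $(\ell+s)/k\to D$. Let $\nu_d$ give mass $k^3\zeta R_\star^{Z-1}K_{\ell,\mathbf Z}(t_\star)/(pd)$ to $\mathbf Z$. By (a2), $G_{\ell+s}(t_\star)\sim2pR_\star/(kD)^3$. Equations (15) and (17) with (s) then yield
$$\int e^{-\zeta/y^2}d\nu_d\to\phi(y),\qquad\int\zeta e^{-\zeta/y^2}d\nu_d\to\frac{y^3}2\phi'(y). \tag{20}$$
The second limit follows from the first by convexity in $y^{-2}$.

Divide (16) by $\langle G_k\rangle\sim4h_k/k$. The left-hand side tends to $D^3$. Since $d^2h_d/(k^2h_k)\to u^6$, equations (18) and (20) show that the second sum tends to
$$u^6\big(y^3\phi+\tfrac14y^4\phi'\big)=D^3-\Theta(y).$$
The first sum therefore tends to $\Theta(y)$. By (17) and (s), any pair of shape $(y^{-2},\eta)$ satisfies
$$\frac1{\langle G_k\rangle}\sum_{\mathbf Z}\langle K_{\ell,\mathbf Z}\rangle\big(b^{\mathbf Z}-b'^{\,\mathbf Z}\big)\to\frac{\eta\,y^3}2\,\Theta(y). \tag{21}$$

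Finally take $s=d$ and insert $e^{-\tau\mathcal L(d)/d^2}=e^{-c\tau\zeta}$ into both sums of (16). The first is given by (21) with shape $(1+c\tau,2)$. By (18) and (20), the second tends to $u^6(\phi+y^3\phi'/4)$ at $y=(1+c\tau)^{-1/2}$.

**Result 3.** *For every $p\ge2$ and all weights as in Section 2.1, let $d\to\infty$ with $d/k\to u\in[0,1)$. Put $c=2/p$. For $\tau>-1/c$ and $y=(1+c\tau)^{-1/2}$,*
$$\begin{aligned}
E_k\big(e^{-\tau\mathcal L(d)/d^2};\ \mathcal V(d)<\infty\big)&\to y^3\,\Theta(y),\\
E_k\big(e^{-\tau\mathcal L(d)/d^2};\ \mathcal V(d)=\infty\big)&\to u^6\Big(\frac{y^3}{D^3}+\frac{3(1-u)y^5}{4D^4}\Big).
\end{aligned} \tag{22}$$

The convergence holds on a neighborhood of $\tau=0$, so $\mathcal L(d)/d^2$ converges in law and with all its moments. For $u=0$ the limiting transform is $(1+c\tau)^{-3/2}$, which corresponds to the density
$$\frac2{\sqrt\pi}\,\frac{\sqrt L}{c^{3/2}}\,e^{-L/c}.$$
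For general $u$, the hull is infinite with limiting probability $u^6(7-3u)/4$, and
$$E_k\big(\mathcal L(d)\big)\sim\frac3p\,(1+u-3u^6+u^7)\,d^2 .$$
These are the laws of [G16b, G16c], now valid for all constellations with bounded degrees. In particular $c=1$ for all bipartite models, whatever their weights.

The perimeter in [G16b] is measured along a shorter, simple curve. For Eulerian triangulations, replacing $\alpha^2R_s$ by $R_1+\alpha^2(R_s-R_1)$ in (14), with $\beta=1$, turns (13) into the formula of that paper. In the estimates above, this replacement only multiplies $\tau$ by $1-R_1(t_\star)/R_\star=3/8$. We recover Guitter's factor $\frac23\cdot\frac38=\frac14$.

#### ▷ Several distances

We first determine how shapes propagate. Let $(b,b')$ have shape $(\mathcal F(y,a),\eta)$, and let $\ell'/d\to\theta>0$. Then the vectors with components $\mathcal K_{\ell'-i}(b;t_a)$ and $\mathcal K_{\ell'-i}(b';t_a)$ have shape
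$$\Big(\mathcal F(y+\theta,a),\ \eta\,\frac{\mathcal F'(y+\theta,a)}{\mathcal F'(y,a)}\Big). \tag{23}$$

For the first entry, note that $b$ eventually lies between the vectors $\mathbf R_s(t_a)$ with $s=\lfloor(y\pm\varepsilon)d\rfloor$. We conclude by monotonicity, (4) and (a2).

For the second entry, give mass $d^2\zeta R_\star^{Z-1}K_{\ell'-i,\mathbf Z}(t_a)/p$ to $\mathbf Z$. By (15), (17) and (a2), these measures satisfy (s) with exponent $\mathcal F(y,a)$ and limit $\mathcal F'(y+\theta,a)/\mathcal F'(y,a)$. Applying (17) to $(b,b')$ proves (23).

Now fix $0=\theta_0<\theta_1<\dots<\theta_r=1$, and set $d_i=\lfloor\theta_id\rfloor$ and $\mathcal V(0)=0$. Take $\tau_i\ge0$ and $a_1\ge\dots\ge a_r\ge a_{r+1}=0$. Starting from $y_0'=0$, define
$$y_i=y_{i-1}'+\theta_i-\theta_{i-1},\qquad\mathcal F(y_i',a_{i+1})=\mathcal F(y_i,a_i)+c\tau_i . \tag{24}$$
The second equation has a unique solution $y_i'>0$, since its right-hand side exceeds $a_{i+1}^2/3$.

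Give weight $e^{-2\tau_i/d^2}$ to each exit at level $d_i$, and weight $t_{a_i}$ to each vertex counted by $\mathcal V(d_i)-\mathcal V(d_{i-1})$. For large $d$, the mobiles hanging at level $d_i$ are counted by vectors $b^{(i)}$, where
$$b^{(1)}=e^{-2\tau_1/d^2}\mathbf R_{d_1}(t_{a_1}),\qquad b^{(i+1)}_e=e^{-2\tau_{i+1}/d^2}\,\mathcal K_{d_{i+1}-d_i-e}\big(b^{(i)};t_{a_{i+1}}\big).$$
Those avoiding the label $1$ are counted by vectors $b'^{(i)}$, defined in the same way from $\mathbf R_{d_1-1}$.

Each prefactor $e^{-2\tau_i/d^2}$ adds $c\tau_i$ to the first entry of a shape and leaves the second unchanged. By (23) and induction, $(b^{(r)},b'^{(r)})$ has shape
$$\Big(\frac1{y_r'^{\,2}},\ -\mathcal F'(y_1,a_1)\prod_{i=1}^{r-1}\frac{\mathcal F'(y_{i+1},a_{i+1})}{\mathcal F'(y_i',a_{i+1})}\Big).$$
Substituting this into (21) gives our last result.

**Result 4.** *Under the assumptions of Result 3, with $c'$ as in (3),*
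$$\begin{aligned}
&E_k\Big(\exp\Big[-\sum_{i=1}^r\Big(\tau_i\frac{\mathcal L(d_i)}{d^2}+a_i^4\,\frac{\mathcal V(d_i)-\mathcal V(d_{i-1})}{c'd^4}\Big)\Big];\ \mathcal V(d)<\infty\Big)\\
&\qquad\longrightarrow\ \Theta(y_r')\prod_{i=1}^r\frac{\mathcal F'(y_i,a_i)}{\mathcal F'(y_i',a_{i+1})}.
\end{aligned} \tag{25}$$

This is a joint Laplace transform in the non-negative variables $\tau_i$ and $a_i^4-a_{i+1}^4$, and the limit is continuous at the origin. So, conditionally on $\mathcal V(d)<\infty$, the vector
$$\Big(\frac{\mathcal L(d_i)}{c\,d^2},\ \frac{\mathcal V(d_i)}{c'd^4}\Big)_{1\le i\le r}$$
converges in law. *Its limit depends neither on $p$ nor on the weights.*

For $u=0$ we have $\Theta=1$, and the conditioning disappears. If moreover $r=1$ and $\tau_1=0$, the limit is $3^{3/2}\cosh a_1\,(\cosh^2a_1+2)^{-3/2}$, as in the Brownian plane [CLGb].

The volume factor is $c'=18/(p^2(p-1))$ for Eulerian $p$-angulations and $c'=9/(2m)$ for $2m$-angulations. For Eulerian triangulations and for quadrangulations, $16c'$ equals $16$ and $36$ respectively, the constants of [G16c].

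## 6. Conclusion

Behind the discrete solitons of constellations lies a recursion of order $N$, whose kernel counts mobiles stopped at a barrier. The limit laws for hulls follow from this recursion and from the asymptotics of the two-point function. The weights drop out of $c$ because the variance of the label increments is always $p/6$ times the branching constant $\sigma$ (Appendix B).

We have not treated unbounded face degrees or general Eulerian maps, which include non-bipartite maps. In these cases an exit may lie arbitrarily far below its level, and (17) would need to be complemented by a bound on such exits. We have also left aside the regime where $d$ is of order $n^{1/4}$, and the color-dependent vertex weights discussed in [G16b].

## Appendix A. Proof of (a1)

We first show that $R_k$ is a rational function of $R$. Assume the weights are as in Section 4, and set all $\lambda_a=1$. Permuting the $x_a$ changes $u_k$ by a sign, and inverting $x_a$ multiplies it by $-x_a^{-k}$. Write
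$$\frac{R_k}R=\frac{u_ku_{k+1}u_{k+p}u_{k+p+1}}{(u_{k+1}u_{k+p})^2},$$
and multiply numerator and denominator by $\prod_ax_a^{-2k-p-1}(S(x_a)S(1/x_a))^{4N}$. Both become symmetric polynomials in the $x_a+1/x_a$. They are therefore polynomials in the coefficients of $(\chi-1)/(g_MR^N)$.

So $R_k$ is rational in $R$, with degree bounded in terms of $k$, $p$ and $M$. The Taylor coefficients of $R_k$ in $R$ are polynomials in the weights, and a coefficientwise limit of rational series of bounded degree is rational. Rationality thus extends to all weights.

Equation (2) belongs to the smooth inverse-function schema [FS, Section VI.7]. The function $R(t)$ has exactly $q$ singularities on $|t|=t_\star$, all of square-root type, and is analytic in a larger disc slit at these points. Since $|R_k|\le R_\star$ for $|t|<t_\star$, our rational function has no pole on the image of the closed disc. Singularity analysis then gives, for $n\equiv1\bmod q$,
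$$t_\star^n[t^n]R_k=h_k'\,n^{-3/2}+h_k\,n^{-5/2}+O(n^{-7/2}).$$

For $n\ge2$, $[t^n]R_1$ counts rooted constellations with $n+1$ vertices, and $[t^n]R$ counts pointed ones with a marked short edge. A fraction $(p-1)/p$ of the edges is short, so
$$[t^n]R=\tfrac{p-1}p\,(n+1)\,[t^n]R_1 .$$
This gives $h_1'=0$ and $h_1>0$. The term $\gamma=(0,N,N-1,\dots,1)$ of (1) shows that
$$g_Mt^NR_{k+1}\preceq R_k\preceq R_{k+1}\qquad(k\ge1).$$
Hence every $h_k'$ vanishes, and $0<h_k\le h_{k+1}\le Ch_k$ for a constant $C$.

## Appendix B. Proof of (a2) and (a3)

The scaling function in (a2) appears in [BDG03]. Estimates like the first one in (a2) are known for the maximal displacement of critical branching random walks [LS, Leh]. We also need discrete derivatives, so we give a full proof. The letter $C$ denotes positive constants that depend only on $p$ and the weights.

### B.1. Reduction to a second-order equation

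Choose $j$ with probability $\pi_j$, put $m=m_j$, and choose $\gamma$ uniformly in $\Gamma_j$. Write $\mathbb E$ for the expectation. Let $\mu$ be the law of $\gamma_i$ for a uniform index $i$. Restarting the path at its $i$-th fall shows that $\mu$ is symmetric. Also $\mu(1)>0$.

Given $j$, the numbers of rises in the $m$ gaps between falls form a uniform weak composition of $j$. The number of rises in the first $i$ gaps is beta-binomial, so $\gamma_{i+1}$ has mean $0$ and variance
$$(p-1)^2\,\frac{j\,i(m-i)(m+j)}{m^2(m+1)}.$$
The average over $0\le i<m$ is $p(m-1)/6$. So $\mu$ has variance $p\sigma/6$.

Let $\Delta$ be the second difference. The identity $x^i+x^{-i}-2=(x+x^{-1}-2)\sum_{|e|<i}(i-|e|)x^e$ shows that, for every sequence $U$,
$$\mu*U-U=\frac{p\sigma}{12}\,\Delta(\kappa*U), \tag{26}$$
where $\kappa$ is a probability measure on $(-N,N)$ with $\kappa(0)>0$. Its Fourier transform is a mixture of Fejér kernels that includes the constant one, so it is strictly positive. Hence $\kappa$ has a convolution inverse with exponentially decaying coefficients and total sum $1$.

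### B.2. Proof of (a2)

For $0<t\le t_\star$, put $U_k=1-R_k(t)/R_\star\in[0,1]$ and $V=\kappa*U$. Both sequences decrease to $U_\infty=1-R/R_\star$, and $U_{k+N}\le V_k\le U_{k-N}$. For $k\ge1$, equations (1) and (26) give
$$\frac{p\sigma}{12}\Delta V_k=\mathbb E\Big[\frac1m\Big(\prod_i(1-U_{k+\gamma_i})-1+\sum_iU_{k+\gamma_i}\Big)\Big]-\frac{t_\star-t}{R_\star}.$$
The expectation is non-decreasing in each $U_i$. Let $\Xi(x)$ be its value when all $U_i$ equal $x$. The function $\Xi$ is convex and comparable to $x^2$ on $[0,1]$, and $\Xi(x)\sim\sigma x^2/2$ at $0$. We obtain $\Xi(U_\infty)=(t_\star-t)/R_\star$ and
$$\Xi(U_{k+N})-\Xi(U_\infty)\le\frac{p\sigma}{12}\Delta V_k\le\Xi(U_{k-N})-\Xi(U_\infty). \tag{27}$$

*Upper bound.* Put $\bar V=V-U_\infty$. By (27) and convexity, $\Delta\bar V_k\ge\bar V_{k+2N}^2/C$. For $k\ge4N$,
$$\bar V_k\ge\sum_{k<i\le2k-2N}(i-k)\,\Delta\bar V_i\ge k^2\bar V_{2k}^2/C .$$
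So $A_k=k^2\bar V_k$ satisfies $A_{2k}^2\le CA_k$. Iterating and using monotonicity gives $\bar V_k\le C/k^2$, uniformly in $t$.

*Lower bound.* It suffices to treat $t=t_\star$, since lowering $t$ increases $V$. Then $U_k=\mathbb E[\frac1m(1-\prod_i(1-U_{k+\gamma_i}))]\ge U_{k-1}/C$, so (27) gives $0\le\Delta V_k\le CV_k^2$. Therefore
$$(V_{k-1}-V_k)^2=\sum_{i\ge k}(V_{i-1}-V_{i+1})\,\Delta V_i\le CV_k^3 .$$
The increments of $V_k^{-1/2}$ are thus bounded, and $V_k\ge1/(Ck^2)$.

*Convergence.* Take $t=t_a$. By (3), $d^2U_\infty/p\to a^2/3$. The upper bound and (27) show that $d^2V_s$ and $d^4\Delta V_s$ are bounded when $s/d$ stays in a compact subset of $(0,\infty)$. Along subsequences, $d^2V_{\lfloor yd\rfloor}/p$ therefore converges locally uniformly to a function $f(y)$, and its rescaled first differences converge to $f'(y)$. By (27),
$$f''=6f^2-\tfrac23a^4 .$$
The two bounds show that $f$ blows up at $0$ and decreases to $a^2/3$. Integrating once gives $f'=-2(f-a^2/3)\sqrt{f+2a^2/3}$, whence $f=\mathcal F(\cdot,a)$.

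This proves both estimates of (a2) with $V$ in place of $U$. Convolving with the inverse of $\kappa$ transfers them to $U$, because $V$ is bounded and the inverse decays exponentially.

### B.3. Proof of (a3)

Take $t=t_\star$. The product rule applied to (1) gives, for $k\ge1$,
$$h_k=\mathbb E\Big[\frac1m\sum_ih_{k+\gamma_i}\prod_{i'\ne i}(1-U_{k+\gamma_{i'}})\Big].$$
Put $\tilde h=\kappa*h$. Since $U_k\sim p/k^2$, equation (26) becomes
$$\Delta\tilde h_k=\sum_{|i|\le N}\varepsilon_k(i)\,h_{k+i},\qquad\varepsilon_k(i)\ge0,\qquad\sum_i\varepsilon_k(i)\sim\frac{12}{k^2}.$$

Let $\delta_k=\tilde h_{k+1}/\tilde h_k-1\ge0$. For $k\ge2$,
$$\delta_k=\frac{\delta_{k-1}}{1+\delta_{k-1}}+\frac{\Delta\tilde h_k}{\tilde h_k}.$$
By Appendix A, $h_{k+i}\le C\tilde h_k$ for $|i|\le N$, so the last term is at most $C/k^2$. Induction then gives $\delta_k\le B/k$ for any large enough constant $B$.

Since $\tilde h_{k-2N}\le h_{k+i}\le\tilde h_{k+2N}$, it follows that $h_{k+i}\sim\tilde h_k$. The last term is therefore $(12+o(1))/k^2$. The bounded non-negative sequence $\omega_k=k\delta_k$ then satisfies
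$$\omega_k-\omega_{k-1}=\frac{(4-\omega_{k-1})(3+\omega_{k-1})+o(1)}k .$$
As $\sum1/k$ diverges, $\omega_k\to4$. Thus $\tilde h_k-\tilde h_{k-1}\sim4\tilde h_k/k$, and $\tilde h$ varies regularly with index $4$. Convolving with the inverse of $\kappa$ gives $h_k-h_{k-1}\sim4h_k/k$, which is (a3).
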